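\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cs}{{\rm cs}}
\newcommand{\li}{{\rm Li}_2}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bm}{\mathbf{m}}

\begin{document}

\title{Potential functions of a link diagram in any rank\\ and the existence of a solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $N\ge2$ we define two potential functions of a link diagram, using a five-term and an eight-term triangulation. The first extends the potential function of the colored Jones polynomial from rank two to rank $N$. We show that every representation $\rho:\pi_1(L)\to\SL(N,\C)$, with no hypothesis, is induced by a solution of the hyperbolicity equations of the second function. For the first function we determine exactly which representations occur. The solutions are ratios of determinants, and both functions compute complex volumes, including those of Dehn fillings.
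\end{abstract}

\section{Introduction}

The optimistic limit of the colored Jones polynomial attaches to a diagram of a link $L$ a sum $W$ of dilogarithms, with one variable for each region. A solution of the hyperbolicity equations $\exp(w\,\partial W/\partial w)=1$ determines a boundary-parabolic representation into ${\rm PSL}(2,\C)$ together with its complex volume \cite{ChoA}. Cho \cite{ChoB} proved that every boundary-parabolic representation with nontrivial meridians arises in this way from every diagram, using the shadow-colorings of \cite{IK}.

Yoon \cite{Yoon} added the meridian eigenvalues as parameters. He obtained a solution for every representation into $\SL(2,\C)$ that sends no meridian to $\pm I$, and a formula for Dehn fillings. McPhail-Snyder \cite{McA,McB} gave octahedral coordinates and complex volumes for all representations into $\SL(2,\C)$, but he allows degenerate tetrahedra, at which the potential functions are singular. For the Kashaev version of the potential function, existence depends on the diagram \cite{McB}, and Hang \cite{Hang} found a suitable diagram for every hyperbolic knot. In rank $N$, Ptolemy coordinates and gluing equations describe representations on a sufficiently fine triangulation \cite{GTZ,GGZ,DGG}. These works leave two problems.
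\begin{enumerate}
\item Even in rank two, the existence theorem needs a hypothesis on the meridians.
\item For $N\ge3$, we know of no potential function of a link diagram for which an existence theorem has been proved.
\end{enumerate}
This article solves both. We begin with the definition of the functions.

Let $L$ be an oriented link with $q$ components, and let $D$ be a connected diagram of $L$. As in \cite{ChoB,Yoon}, we always assume that each component has an overpass and an underpass. The edges of the underlying $4$-valent graph are called {\it segments}. A segment has two {\it ends}, its tail and its head, and each is an over-end or an under-end.

At a crossing $j$ of sign $\epsilon_j$ we place an octahedron $O_j$ with apexes $A,B$ and equator $P_0,S_0,P_1,S_1$. The vertices $P_0,P_1$ correspond to the incoming and outgoing under-ends, and $S_0,S_1$ to the outgoing and incoming over-ends, respectively. The edge $P_uS_v$ corresponds to the region between these two ends. The over-end $S_v$ owns the two faces $(P_u,A,S_v)$, and the under-end $P_u$ owns the two faces $(P_u,B,S_v)$. A face is {\it left} or {\it right} according to the side of the segment on which its region lies.

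Along each segment we glue the left face to the left face and the right face to the right face. The result is the octahedral decomposition of $\mathbb S^3$ with each component of $L$ collapsed to a point \cite{ChoA,KKY}. The apexes become these points, and we call them {\it link vertices}. We obtain ordered triangulations $\T^5$ and $\T^8$ by subdividing $O_j$ as
\begin{align}
O_j^5&=\epsilon_j\Big\{(P_0,P_1,S_0,S_1)+\sum_v(-1)^v(P_0,P_1,A,S_v)-\sum_u(-1)^u(P_u,B,S_0,S_1)\Big\},\label{five}\\
O_j^8&=\epsilon_j\sum_{u,v}(-1)^{u+v}\big\{(P_u,C,A,S_v)+(P_u,B,C,S_v)\big\},\label{eight}
\end{align}
where $C$ is a new vertex at the center. These chains orient $\mathbb S^3$. Both have boundary $\epsilon_j\sum(-1)^{u+v}\{(P_u,B,S_v)-(P_u,A,S_v)\}$, that is,
\begin{equation}\label{bdry}
\partial O_j=\sum_{\text{tails}}(\text{left}-\text{right})-\sum_{\text{heads}}(\text{left}-\text{right}).
\end{equation}

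Fix $N\ge2$. An {\it integral point} of a simplex assigns to its vertices non-negative integers, called exponents, whose sum is $N$ and none of which is $N$. A {\it subsimplex} $\sigma$ of a tetrahedron is a quadruple of non-negative integers with sum $N-2$. Let $\epsilon_\sigma$ be the coefficient of its tetrahedron in (\ref{five}) or (\ref{eight}), and let $\Sigma$ be the set of all subsimplices of the triangulation. For a function $\phi$ on integral points, write $\phi_{ik}=\phi(\sigma+e_i+e_k)$, where $e_0,\dots,e_3$ are the unit vectors, and put
\[
X_\sigma(\phi)=\phi_{03}+\phi_{12}-\phi_{02}-\phi_{13},\qquad
Y_\sigma(\phi)=\phi_{01}+\phi_{23}-\phi_{02}-\phi_{13}.
\]

The variables $\bw$ take values in $\C^*$ and are of three kinds:
\begin{itemize}
\item $w_r(p)$ for each region $r$ and $1\le p\le N-1$;
\item $w_e(p,a,s)$ for each segment $e$ and $p,a,s\ge1$ with $p+a+s=N$;
\item $w_t$ for each integral point $t$ in the interior of an octahedron.
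\end{itemize}
The $i$-th component carries parameters $m_i(1),\dots,m_i(N-1)\in\C^*$, and $\bm$ denotes all of these. We give an interior point $t$ of $O_j$ the value $w_t$. On a face with region $r$, owned by an end of a segment $e$ of the $i$-th component, we give the point $(p,a,s)$ the following value.
\begin{equation}\label{table}
\begin{array}{l|cccc}
 & a=0 & p,a,s\ge1 & s=0 & p=0\\ \hline
\text{right face} & w_r(p)&1&1&1\\
\text{left face, under-end} & w_r(p)&w_e(p,a,s)&1&m_i(a)^{-1}\\
\text{left face, over-end} & w_r(p)&m_i(a)\,w_e(p,a,s)&m_i(a)&1
\end{array}
\end{equation}
Let $\phi$ be the logarithm of these values, written linearly in $\log\bw$ and $\log\bm$, and let $z_\sigma=\exp X_\sigma(\phi)$. We define
\begin{align*}
W(\bw,\bm)&=\sum_{\sigma\in\Sigma}\epsilon_\sigma\Big\{\li(z_\sigma)+\frac12X_\sigma(\phi)Y_\sigma(\phi)-\frac{\pi^2}{6}\Big\},\\
W_0(\bw,\bm)&=W-\sum_{w\in\bw}\Big(w\frac{\partial W}{\partial w}\Big)\log w-\sum_{m\in\bm}\Big(m\frac{\partial W}{\partial m}\Big)\log m,\\
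\I&=\Big\{\exp\Big(w\frac{\partial W}{\partial w}\Big)=1\ \Big|\ w\in\bw\Big\}.
\end{align*}
A superscript $5$ or $8$ indicates the triangulation. The equations $\I$ are rational, by (\ref{dW}) below. A {\it solution} is always required to satisfy $z_\sigma\ne1$ for all $\sigma$. For $N=2$ and $\bm=1$, the function $W^5$ is that of \cite{ChoB}; see Section \ref{ranktwo}.

We say that $(\bw,\bm)$ {\it induces} $\rho:\pi_1(L)\to\SL(N,\C)$ if the $z_\sigma$ are the cross-ratios of a $\rho$-equivariant family of flags at the vertices and $\bm$ records the meridian eigenvalues. The precise definition is in Section \ref{shape}.

\begin{thm}\label{thm1}
For any $N\ge2$, any diagram $D$ of $L$ and any representation $\rho:\pi_1(L)\to\SL(N,\C)$, there is a solution $(\bw^{(0)},\bm)$ of $\I^8$ that induces $\rho$.
\end{thm}

The solution is given by (\ref{main}). Since there is no hypothesis on $\rho$, the theorem applies to representations into any linear group, after embedding the group in some $\SL(N,\C)$. For $\I^5$ the same statement is false, and the obstruction does not depend on the diagram. Let $\mu_i$ and $\ell_i$ be the meridian and the blackboard longitude of the $i$-th component, and let $V=\C^N$.

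\begin{thm}\label{thm2}
A representation $\rho:\pi_1(L)\to\SL(N,\C)$ is induced by a solution of $\I^5$ if and only if, for each $i$, some complete flag $0=V_i^0\subset\dots\subset V_i^N=V$ is invariant under $\rho(\mu_i)$ and $\rho(\ell_i)$ and satisfies
\begin{equation}\label{cond}
\rk\big(\rho(\mu_i)-c\ \text{ on }V/V_i^a\big)\ge\Big\lfloor\frac{N-a}{2}\Big\rfloor\qquad(c\in\C,\ 0\le a<N).
\end{equation}
\end{thm}

For $N=2$ the condition says $\rho(\mu_i)\ne\pm I$, which recovers the existence theorems of Cho and Yoon. Other cases are given in Corollary \ref{cor}.

For $\theta,\theta'\in\C^{N-1}$, extended by $0$ at $a=0$ and $a=N$, put
\[
\langle\theta,\theta'\rangle=\sum_{a=1}^N\big(\theta(a)-\theta(a-1)\big)\big(\theta'(a)-\theta'(a-1)\big).
\]

\begin{thm}\label{thm3}
Let $(\bw,\bm)$ be any solution of $\I^5$ or $\I^8$.

{\rm(a)} It induces a representation $\rho:\pi_1(L)\to\SL(N,\C)$ with invariant flags $V_i^\bullet$, unique up to conjugation. The determinant of $\rho(\mu_i)$ on $V_i^a$ is $m_i(a)$. We denote that of $\rho(\ell_i)$ by $l_i(a)$.

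{\rm(b)} Let $M$ be obtained from the exterior of $L$ by filling some components, possibly none, along slopes $\mu_i^{x_i}\ell_i^{y_i}$ in the kernel of $\rho$. Assume that $\rho(\mu_i)$ and $\rho(\ell_i)$ are unipotent on the other components. On a filled component choose $\xi_i\in\C^{N-1}$ with $m_i=\exp(y_i\xi_i)$ and $l_i=\exp(-x_i\xi_i)$, and use the branch $\log m_i=y_i\xi_i$. On the others use $\log m_i=0$. Then
\[
W_0(\bw,\bm)+\frac12\sum_{i\ {\rm filled}}x_iy_i\langle\xi_i,\xi_i\rangle\equiv \ii\big(\vol(M,\rho)+\ii\,\cs(M,\rho)\big)\pmod{4\pi^2}.
\]
\end{thm}

Here $\vol+\ii\,\cs$ is the complex volume of \cite{GTZ}, and $\xi_i$ exists because $x_i,y_i$ are coprime. Theorems \ref{thm1} and \ref{thm3} give the complex volume of every $\SL(N,\C)$-representation of a closed oriented $3$-manifold from a surgery diagram. We do not derive the new functions from the asymptotics of a quantum invariant.

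Several ingredients come from earlier work. The determinants are the coordinates of \cite{FG,GTZ}, and their twisting by peripheral eigenvalues follows \cite{Zickert,Yoon}. Adding vertices to reach general position is used in \cite{GTZ}. The summand of $W$ is modeled on the Rogers dilogarithm and on the edge-variable weights of \cite{KLV}. Proposition \ref{sym} is a version of the symplectic identities of \cite{NZ,GZ}, and the choice of logarithms for a filling is that of Neumann \cite{Neumann}.

\section{Construction of the solution}

\subsection{Reviews on flags and shadow-coloring}

An {\it affine flag} $F$ is a sequence $F^a=v_1\wedge\dots\wedge v_a$ $(0\le a\le N)$, where $v_1,\dots,v_N$ is a basis of $V$ of determinant $1$. It lies over a complete flag. For $m\in(\C^*)^{N-1}$, let $Fm$ be the affine flag $(m(a)F^a)$. If affine flags $F_0,\dots,F_k$ are placed at the vertices of a simplex, its {\it determinants} are
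\[
d(t)=F_0^{t_0}\wedge\dots\wedge F_k^{t_k}\in\textstyle\bigwedge^NV=\C,
\]
where $t$ runs over the integral points. The tuple is {\it generic} if none of them vanishes.

\begin{pro}[\cite{FG}; {\cite[Sections 5 and 9]{GTZ}}]\label{FG}
A nowhere vanishing function on the integral points of a tetrahedron is the function $d$ of a generic quadruple if and only if it satisfies the Ptolemy relation $d_{03}d_{12}+d_{01}d_{23}=d_{02}d_{13}$ on every subsimplex. Two generic pairs, triples or quadruples with the same determinants differ by a unique element of $\SL(N,\C)$.
\end{pro}

For $d=e^\phi$ the Ptolemy relation reads $e^{X_\sigma(\phi)}+e^{Y_\sigma(\phi)}=1$. We also use that a generic triple of complete flags has trivial stabilizer in ${\rm PGL}(N,\C)$. Indeed, two of the flags determine coordinate axes, and the line of the third lies in no coordinate hyperplane.

Choose a {\it base segment} on each component. A {\it shadow-coloring} of $\rho$ consists of the following data.
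\begin{itemize}
\item {\it Arc-colors} $g_e$, the images of the Wirtinger generators. At a crossing with over-color $g$, if the under-end to the right of the over-strand has color $h$, then the other under-end has color $ghg^{-1}$.
\item {\it Region-colors} $S_r$, which are affine flags with $S_{\rm left}=g_eS_{\rm right}$ across each segment $e$. One of them is arbitrary and determines the others.
\item An affine flag $A_e$ at each end of each segment. Choose a complete flag $V_i^\bullet$ invariant under $\rho(\mu_i)$ and $\rho(\ell_i)$, which is possible because they commute. Put an affine flag over it at the head of the base segment and carry it along the component to the tail, applying $g^{\epsilon_j}$ when passing under an arc of color $g$ at a crossing $j$.
\item An affine flag $P$ and, for $\T^8$, an affine flag $C_j$ for each crossing.
\end{itemize}
Here $\mu_i$ is the Wirtinger generator of the base segment, and $\rho(\ell_i)$ is the composite of the maps $g^{\epsilon_j}$. Let $m_i(a)$ and $l_i(a)$ be the determinants of $\rho(\mu_i)$ and $\rho(\ell_i)$ on $V_i^a$. Then $g_eA_e=A_em_i$ at every end. The two ends of a segment have the same flag, except that $A_{\rm tail}=A_{\rm head}\,l_i$ on the base segment.

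\subsection{Geometric shape of the triangulations}\label{shape}

Write $(P_R,P_L,S_R,S_L)$ for $(P_0,P_1,S_0,S_1)$ at a positive crossing and for $(P_1,P_0,S_1,S_0)$ at a negative one. The left faces are then $(P_L,A,\cdot)$ and $(\cdot,B,S_L)$. Let $g$ be the over-color, $h$ the color of the under-end $P_R$, and $S$ the color of the region $P_RS_R$. We place flags at the vertices of $O_j$ by
\begin{equation}\label{place}
P_R\mapsto P,\quad P_L\mapsto g^{-1}P,\quad S_R\mapsto S,\quad S_L\mapsto hS,\quad C\mapsto C_j,
\end{equation}
with the flag of the over-ends at $A$ and the flag of the under-end $P_R$ at $B$. As in \cite[Section 2.2]{ChoB}, these are the flags at a lift of $O_j$ under a $\rho$-equivariant assignment.

The shadow-coloring is {\it generic} if every tetrahedron is generic. We say that $(\bw,\bm)$ {\it induces} $\rho$ if some generic shadow-coloring of $\rho$ has meridian data $\bm$ and satisfies $z_\sigma=d_{03}d_{12}/(d_{02}d_{13})$ for all $\sigma$.

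We need a lemma from linear algebra. Its case $V'=V$ is closely related to the question of which conjugacy classes meet the big Bruhat cell \cite{EG}.

\begin{lem}\label{pencil}
Let $\alpha,\beta:V\to V'$ be linear maps with $\alpha$ surjective. Suppose that $2y\le\dim V'$ and $\rk(\beta-c\alpha)\ge y$ for all $c\in\C$. Then there are $v_1,\dots,v_y\in V$ such that the $2y$ vectors $\alpha v_k,\beta v_k$ are independent.
\end{lem}

\begin{proof}
We use induction and assume $y\ge1$. Suppose that $\beta v$ is a multiple of $\alpha v$ whenever $\alpha v\ne0$. If $\alpha v$ and $\alpha v'$ are independent, looking at $v+v'$ shows that the two multipliers agree. Since $\rk\alpha\ge2$, we get $\beta=c\alpha$, a contradiction. Hence $\alpha v$ and $\beta v$ span a plane $E$ for general $v$.

The map $\beta-c\alpha$ fails to be surjective for only finitely many $c$. For general $v$, the vector $\alpha v$ lies outside its image for all these $c$. On passing to $V'/E$, the rank drops by at most one for these $c$, and it becomes $\dim V'-2\ge y-1$ for the others. So the induction hypothesis applies to $V'/E$ and $y-1$.
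\end{proof}

\begin{pro}\label{generic}
Fix $\rho$ and the flags $V_i^\bullet$. For $\T^8$, the shadow-coloring is generic for a non-empty Zariski open set of choices of $P$, the $C_j$ and one region-color. The same holds for $\T^5$ if every $V_i^\bullet$ satisfies {\rm(\ref{cond})}. Otherwise no choice is generic for $\T^5$.
\end{pro}

\begin{proof}
The space of choices is irreducible, so it suffices to make each determinant non-zero separately. At a given crossing, $P$, $S$ and $C_j$ in (\ref{place}) vary independently. In a tetrahedron of $\T^8$, the three flags other than that of the link vertex are therefore arbitrary. This proves the first statement.

Consider $\T^5$ and assume (\ref{cond}). The condition passes to $(g^{\pm1},A)$ and $(h,B)$ at every crossing. Let $u_k$ and $v_k$ be the bases defining $P$ and $S$. At a given integral point, let $x$ be the smaller exponent of $P_0,P_1$ and $y$ the smaller exponent of $S_0,S_1$, an absent vertex having exponent $0$. The determinant contains the columns
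\begin{equation}\label{cols}
u_k,\ g^{-1}u_k\quad(k\le x),\qquad v_k,\ hv_k\quad(k\le y).
\end{equation}
Every other $u_k$ or $v_k$ occurs in at most one column and can be chosen freely. So it is enough to make (\ref{cols}) independent modulo the subspace contributed by the link vertex.

In $(P_0,P_1,A,S_v)$ we have $y=0$. If $a$ is the exponent of $A$, then $2x\le N-a$. We apply Lemma \ref{pencil} with $\alpha$ the projection of $V$ modulo the span of $A^a$, and $\beta=\alpha g^{-1}$. The tetrahedra $(P_u,B,S_0,S_1)$ are treated in the same way.

In $(P_0,P_1,S_0,S_1)$ we have $2x+2y\le N$. Take $u_1,\dots,u_x$ general. By Lemma \ref{pencil}, the $u_k$ and $g^{-1}u_k$ span a space $E$ of dimension $2x$. For each eigenvalue $c$ of $h$, generality of the $u_k$ gives
\[
\dim\big(E+{\rm Im}(h-c)\big)\ge\min\{N,\ x+\lfloor N/2\rfloor\}\ge2x+y.
\]
Hence $h-c:V\to V/E$ has rank at least $y$ for all $c\in\C$. Lemma \ref{pencil} with $V'=V/E$ provides $v_1,\dots,v_y$.

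Conversely, suppose that $(P_0,P_1,A,S_0)$ is generic at an overpass of the $i$-th component, and let $x=\lfloor(N-a)/2\rfloor$. The vectors $u_k,g^{-1}u_k$ $(k\le x)$ are independent modulo the span of $A^a$. So are the $x$ vectors $(g-c)g^{-1}u_k$, which gives (\ref{cond}).
\end{proof}

\subsection{The quadratic part of the potential function}

Put $Q(\phi,\phi')=\sum_\sigma\epsilon_\sigma X_\sigma(\phi)Y_\sigma(\phi')$. For linear forms $f,f'$, write
\[
(f\wedge f')(\phi,\phi')=f(\phi)f'(\phi')-f(\phi')f'(\phi).
\]
On an ordered triangle with vertices $0,1,2$ we define
\[
\omega=(\phi_{01}-\phi_{02})\wedge(\phi_{12}-\phi_{02}),\qquad
\gamma=\phi_{01}\phi_{12}+\phi_{12}\phi_{02}+\phi_{02}\phi_{01}+\phi_{02}
\]
for each triple $\sigma$ of non-negative integers with sum $N-2$. Let $\Omega$ and $\Gamma$ be their sums over all such triples.

\begin{lem}\label{stokes}
On a tetrahedron with faces $\partial_0,\dots,\partial_3$ we have $\sum_\sigma X_\sigma\wedge Y_\sigma=\sum_i(-1)^i\Omega|_{\partial_i}$. For integer-valued $\phi$ we have $\sum_\sigma X_\sigma(\phi)Y_\sigma(\phi)\equiv\sum_i\Gamma(\phi|_{\partial_i})\pmod2$.
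\end{lem}

\begin{proof}
Expanding on one subsimplex gives $X_\sigma\wedge Y_\sigma=\sum_i(-1)^i\omega(\partial_i\sigma)$ and $X_\sigma Y_\sigma\equiv\sum_i\gamma(\partial_i\sigma)$. The terms with $\sigma_i=0$ form the right-hand sides.

The other terms come in groups $\partial_i(\tau+e_i)$, $0\le i\le3$, where $\tau$ has sum $N-3$. Put $\theta_l=\phi(\tau+(1,1,1,1)-e_l)$. If $j<k<l$ are the indices other than $i$, then on $\partial_i(\tau+e_i)$
\[
\omega=\theta_j\wedge\theta_k+\theta_k\wedge\theta_l+\theta_l\wedge\theta_j,\qquad
\gamma=\theta_j\theta_k+\theta_k\theta_l+\theta_l\theta_j+\theta_k.
\]
The alternating sum of the four forms $\omega$ is zero. In the sum of the four $\gamma$, every term occurs twice.
\end{proof}

We now introduce a class of functions containing both (\ref{table}) and the determinants. Let $\mathbb A$ be an abelian group, written additively. Take an $\mathbb A$-valued function $\phi$ on the integral points of the disjoint union of the $O_j$, and take $\fm_i,\fl_i\in\mathbb A^{N-1}$ for each component. We regard $\fm_i$ and $\fl_i$ as functions of $(p,a,s)$ that depend only on $a$ and vanish for $a=0$.

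At an end on the $i$-th component, let $\sR$ be the restriction of $\phi$ to the right face. Write the restriction to the left face as $\sL$ at an under-end and as $\sL+\fm_i$ at an over-end. We call $(\phi,\fm,\fl)$, or simply $\phi$, a {\it state} if the following hold.
\begin{itemize}
\item[(S1)] At each end, $\sL=\sR$ on $s=0$ and $\sL=\sR-\fm_i$ on $p=0$.
\item[(S2)] The two ends of a segment have the same $\sL$ and the same $\sR$, except that on the base segment both are larger by $\fl_i$ at the tail.
\end{itemize}
A state is {\it normalized} if $\fl=0$ and $\sR=0$ for $a\ge1$. The normalized states over $\C^*$ are exactly the functions defined by $(\bw,\bm)$ in Section 1.

Next choose a function $F(p,a,s)$ at each end, vanishing for $a=0$ and satisfying (S2). Assume that the two functions at an overpass agree on $s=0$, and that the two at an underpass agree on $p=0$. Define
\[
\delta(t)=\begin{cases}
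F(t_0+t_1,t_2,t_3)&\text{on }(\cdot,\cdot,A,S_v),\text{ using the end }S_v,\\
F(t_0,t_1,t_2+t_3)&\text{on }(P_u,B,\cdot,\cdot),\text{ using the end }P_u,\\
0&\text{on }(P_0,P_1,S_0,S_1).
\end{cases}
\]
This is a state with $\fm=0$ and $\sL=\sR=F$. We call it a {\it gauge state}.

\begin{lem}\label{gauge}
Every $X_\sigma$ vanishes on gauge states. Every state is uniquely the sum of a normalized state and a gauge state. Gauge states have a system of free coordinates, independent of $\mathbb A$, which includes $\fl$.
\end{lem}

\begin{proof}
On each tetrahedron, $\delta$ is a function of $(t_0,t_1)$ alone or of $(t_2,t_3)$ alone, and $X_\sigma$ kills such functions. The decomposition is obtained by taking $F=\sR$ for $a\ge1$.

The conditions on $F$ tie its values on $s=0$ along chains of segments that stop at underpasses. They tie its values on $p=0$ along chains that stop at overpasses, and its other values along single segments. By our assumption on $D$, no chain closes up. So $\fl$ and one value in each chain are free.
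\end{proof}

In particular, the states over $\mathbb A$ are obtained from the integral states by tensoring with $\mathbb A$. Every state over $\C^*$ is thus the exponential of a complex state.

\begin{pro}\label{sym}
For complex states $(\phi,\fm,\fl)$ and $(\phi',\fm',\fl')$,
\[
Q(\phi,\phi')-Q(\phi',\phi)=\sum_i\big(\langle\fm_i,\fl_i'\rangle-\langle\fm_i',\fl_i\rangle\big).
\]
\end{pro}

\begin{proof}
Put $\nabla\theta(a)=\theta(a)-\theta(a-1)$ and $\kappa F(a)=F(N-a,a,0)-F(0,a,N-a)$. Let a dot denote the sum of products over $1\le a\le N-1$, so that $\langle\theta,\theta'\rangle=\theta\cdot\nabla\theta'+\theta'\cdot\nabla\theta$. If $\theta$ depends only on $a$, then by telescoping
\[
\Omega(F,\theta)=\sum_{p+a+s=N-2}\nabla\theta(a+1)\big\{F(p+1,a+1,s)-F(p,a+1,s+1)\big\}=\kappa F\cdot\nabla\theta.
\]
In particular $\Omega(\theta',\theta)=0$ if $\theta'$ also depends only on $a$.

By Lemma \ref{stokes} and (\ref{bdry}), the left-hand side of the proposition is a sum over ends, with sign $+$ for tails and $-$ for heads. We treat one component and omit $i$. Every end contributes $\Omega(\sL,\sL')-\Omega(\sR,\sR')$. These terms cancel along each segment except the base segment. There, since $\kappa(\sL-\sR)=\fm$ by (S1), they leave
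\[
\Omega(\sL-\sR,\fl')-\Omega(\sL'-\sR',\fl)=\fm\cdot\nabla\fl'-\fm'\cdot\nabla\fl.
\]

An over-end contributes in addition $\kappa\sL\cdot\nabla\fm'-\kappa\sL'\cdot\nabla\fm$. The value $\sL(N-a,a,0)$ does not change across an overpass. The value $\sL(0,a,N-a)$ does not change across an underpass or along a segment, except that it drops by $\fl(a)$ along the base segment. Its total increase across the overpasses is therefore $\fl(a)$. So the signed sum of $\kappa\sL$ over the over-ends is $-\fl$, and the additional terms give $\fl'\cdot\nabla\fm-\fl\cdot\nabla\fm'$. Adding the two contributions proves the formula.
\end{proof}

Thus $Q$ is symmetric on normalized states. The derivative of $W$ at $\phi$ in the direction of a normalized state $\psi$ is therefore
\begin{equation}\label{dW}
dW(\psi)=\sum_\sigma\epsilon_\sigma X_\sigma(\psi)\big\{Y_\sigma(\phi)-\log(1-z_\sigma)\big\}.
\end{equation}
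The equations $\I$ say that $dW(\psi)\in2\pi\ii\mathbb Z$ for all integral normalized $\psi$ with $\fm=0$.

Let $\mathcal C$ be the space of complex states with $\fm=0$, and let $K\subset\mathcal C$ be the kernel of $X=(X_\sigma)$. Proposition \ref{sym} also gives
\begin{equation}\label{orth}
Q(\psi,\delta)=Q(\delta,\psi)=0\qquad(\psi\in\mathcal C,\ \delta\in K).
\end{equation}

\subsection{Formula of the solution $\bw^{(0)}$}

Take a generic shadow-coloring with determinants $d$. Applying $g$ to the faces that contain $P_L$ and using $gA=Am_i$, we find at every end
\begin{equation}\label{LR}
\sR=P^p\wedge A_e^a\wedge S_{\rm right}^s,\qquad \sL=P^p\wedge A_e^a\wedge S_{\rm left}^s .
\end{equation}
Since $S_{\rm left}=g_eS_{\rm right}$ and $g_eA_e=A_em_i$, the triple $(d,m,l)$ is a state over $\C^*$. Its normalized part is
\begin{equation}\label{main}
\begin{gathered}
w^{(0)}_r(p)=P^p\wedge S_r^{N-p},\\
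w^{(0)}_e(p,a,s)=\frac{P^p\wedge A_e^a\wedge S_{\rm left}^s}{P^p\wedge A_e^a\wedge S_{\rm right}^s},\qquad
w^{(0)}_t=\frac{d(t)}{d(\bar t\,)}.
\end{gathered}
\end{equation}
If $A$ has positive exponent at $t$, then $\bar t$ is the point of $(P_R,A,S_v)$ with the same exponents of $A$ and $S_v$. If $B$ has positive exponent, then $\bar t$ is the point of $(P_u,B,S_R)$ with the same exponents of $P_u$ and $B$. Otherwise the denominator is omitted. For $N=2$, the first line is the formula of \cite{ChoB}.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Proposition \ref{generic}, it remains to show that (\ref{main}) is a solution inducing $\rho$. Write $d=\exp(\phi+\delta)$, where $\phi$ is normalized and $\delta\in K$ is a gauge state. Then $z_\sigma=\exp X_\sigma(\phi+\delta)$ is the required cross-ratio, and the Ptolemy relation gives
\[
1-z_\sigma=\exp Y_\sigma(\phi+\delta)\ne0.
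\]
Let $\psi$ be integral and normalized with $\fm=0$. By (\ref{orth}) we may replace $Y_\sigma(\phi)$ by $Y_\sigma(\phi+\delta)$ in (\ref{dW}). Every term then lies in $2\pi\ii\mathbb Z$.
\end{proof}

\begin{cor}\label{cor}
If all eigenspaces of $\rho(\mu_i)$ are lines, every invariant flag satisfies {\rm(\ref{cond})}. If $\rho(\mu_i)$ is diagonalizable, a flag as in Theorem \ref{thm2} exists if and only if no eigenvalue has multiplicity greater than $\lceil N/2\rceil$.
\end{cor}

\begin{proof}
Condition (\ref{cond}) bounds the dimensions of the eigenspaces on $V/V_i^a$ by $\lceil(N-a)/2\rceil$. These dimensions do not increase in a quotient, which gives the first statement.

In the second, necessity is the case $a=0$. For sufficiency, let $V_i^1$ be a $\rho(\ell_i)$-invariant line in a largest eigenspace of $\rho(\mu_i)$. If $N$ is even, the bound is the same for $V/V_i^1$. If $N$ is odd, at most one eigenspace attains the bound, and its dimension has dropped. We continue by induction.
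\end{proof}

\section{Representation and complex volume of a solution}

\subsection{Two kernels}

\begin{lem}\label{local}
A complex function on one tetrahedron is killed by all $X_\sigma$ and $Y_\sigma$ if and only if it has the form $\sum_kf_k(t_k)$ with $f_k(0)=f_k(N)=0$. Its restriction to a face determines the three $f_k$ of that face. A $\C^*$-valued function killed by all $X_\sigma$ and $Y_\sigma$ is the exponential of such a function.
\end{lem}

\begin{proof}
Functions of this form are clearly killed. Suppose that $f_0(t_0)+f_1(t_1)+f_2(t_2)$ vanishes on a face. The three edges show that the $f_k$ are one function $f$ with $f(N-u)=-f(u)$. The interior points then show that $f$ is additive, and $f(N)=0$ forces $f=0$. So these functions form a space of dimension $4(N-1)$.

Over any field, the common kernel, enlarged by four free values at the vertices, is dual to the degree $N$ part of the polynomial ring in $x_0,\dots,x_3$ modulo
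\[
(x_0-x_1)(x_3-x_2)\quad\text{and}\quad(x_0-x_3)(x_1-x_2).
\]
These quadrics are coprime, so the Hilbert series is $(1+u)^2/(1-u)^2$. The kernel thus has dimension $4N-4$ over every field. This proves the first statement. It also shows that all non-zero elementary divisors of $(X,Y)$ are $1$, which proves the last.
\end{proof}

\begin{lem}\label{sat}
Let $\mathcal C_{\mathbb Z}$ be the lattice of integral states with $\fm=0$. The cokernel of $X:\mathcal C_{\mathbb Z}\to\mathbb Z^\Sigma$ is torsion-free.
\end{lem}

\begin{proof}
Let $\phi$ be a state over a prime field with $\fm=0$ and $X(\phi)=0$. It suffices to reduce $\phi$ to zero by subtracting multiples of integral states killed by $X$. All states subtracted below are combinations of such states.

On a tetrahedron, $X(\phi)=0$ means that for $t_0+t_1=t_0'+t_1'$ the difference
\begin{equation}\label{rect}
\phi(t_0,t_1,t_2,t_3)-\phi(t_0',t_1',t_2,t_3)
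\end{equation}
does not depend on how $t_2+t_3$ is split. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\phi$ vanishes on one of the faces $t_0=0$, $t_1=0$ and on one of the faces $t_2=0$, $t_3=0$, then it vanishes on the tetrahedron.
\end{itemize}

Apply (\ref{rect}) to the one or two tetrahedra between the left and right faces of an end. At an over-end, $\sL-\sR$ has the same value at $(p,a,s)$ and $(p,a+s,0)$ for $p\ge1$. At an under-end, it has the same value at $(p,a,s)$ and $(0,p+a,s)$ for $s\ge1$. So $\sL=\sR$ everywhere by (S1), and all regions carry the same function $f(p)$.

Put $f(0)=f(N)=0$. Subtract the state whose value is $f$ of the total exponent of $P_0,P_1$, and then subtract the gauge part. Now $\phi$ vanishes on every $\partial O_j$, and we treat each octahedron separately.

In $O_j^5$, subtract a function of the exponents of $P_0,P_1$ and a function of the exponents of $S_0,S_1$, each vanishing when one of its arguments is zero. We choose them so that $\phi$ vanishes on $(P_0,P_1,A)$ and $(B,S_0,S_1)$. By $(*)$, $\phi$ vanishes on the four tetrahedra containing $A$ or $B$, and then on the fifth.

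In $O_j^8$, let $F$ be the restriction of $\phi$ to $(P_0,C,S_0)$, with value $0$ at the vertices. Subtract the state equal to $F(t_0,t_1,t_2+t_3)$ on each $(P_u,C,A,S_v)$ and to $F(t_0+t_1,t_2,t_3)$ on each $(P_u,B,C,S_v)$. This state is killed by $X$ and vanishes on $\partial O_j$. Now $\phi$ vanishes on $(P_0,C,S_0)$. Whenever it vanishes on $(P_u,C,S_v)$, it vanishes on both adjacent tetrahedra by $(*)$. By $(*)$ again it vanishes on $(P_u,C,A,S_{1-v})$ and $(P_{1-u},B,C,S_v)$. Repeating this gives $\phi=0$.
\end{proof}

\subsection{The representation}

\begin{pro}\label{lift}
If the normalized state $\phi$ is a solution of $\I$, there is $\delta\in K$ such that $\exp(\phi+\delta)$ satisfies all Ptolemy relations.
\end{pro}

\begin{proof}
Suppose that the triangulation $\T$ has $T$ tetrahedra and $n_0$ vertices other than the $q$ link vertices. It has $2T$ faces and Euler characteristic $q$, so it has $T+n_0$ edges.

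The states with $\fm=\fl=0$ are exactly the functions on the integral points of $\T$. Indeed, (S1) propagates along each component from its underpasses and overpasses. Since $\fl$ is free, we obtain
\begin{align*}
\dim\mathcal C&=(N-1)(T+n_0)+2T\binom{N-1}2+T\binom{N-1}3+(N-1)q\\
&=|\Sigma|+(N-1)(n_0+q).
\end{align*}

An element of $K\cap\ker Y$ has, by Lemma \ref{local}, a function $f_k$ at each corner of each tetrahedron. These functions agree across faces, except possibly at the link vertex across the base segment. A component remains connected when its base segment is cut, so there is only one function for each vertex of $\T$. Hence $\dim(K\cap\ker Y)\le(N-1)(n_0+q)$, and
\begin{equation}\label{dim}
\dim Y(K)\ge\dim K-(N-1)(n_0+q)=|\Sigma|-\dim X(\mathcal C).
\end{equation}

Consider the group
\[
H=\Big\{\eta\in(\C^*)^\Sigma\ \Big|\ \prod_\sigma\eta_\sigma^{\epsilon_\sigma X_\sigma(\psi)}=1\text{ for all }\psi\in\mathcal C_{\mathbb Z}\Big\}.
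\]
By Lemma \ref{sat} it is a connected torus of dimension $|\Sigma|-\dim X(\mathcal C)$. Its Lie algebra contains $Y(K)$ by (\ref{orth}), so $H=\exp Y(K)$ by (\ref{dim}).

By (\ref{dW}) and Lemma \ref{gauge}, the equations $\I$ say that $\eta_\sigma=(1-z_\sigma)e^{-Y_\sigma(\phi)}$ defines a point of $H$. So $\eta=\exp Y(\delta)$ for some $\delta\in K$, and this $\delta$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}{\rm(a)}]
Let $d=\exp(\phi+\delta)$ be as in Proposition \ref{lift}. We show that $d$ consists of the determinants of a generic shadow-coloring.

By Proposition \ref{FG}, we can realize the tetrahedra of $O_j$ by affine flags and match them along faces. The holonomy around an interior edge fixes a generic pair, so it is trivial. We thus obtain affine flags at the vertices of $O_j$, which we denote by the names of the vertices. Let $m$ and $m'$ be the parameters of the over-strand and the under-strand. By (S1) and Proposition \ref{FG}, there are unique $g,h\in\SL(N,\C)$ with
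\begin{equation}\label{gh}
gP_L=P_R,\quad gA=Am,\qquad hS_R=S_L,\quad hB=Bm'.
\end{equation}
Reading (\ref{place}) backwards gives a shadow-coloring near the crossing, and it satisfies (\ref{LR}).

At each end, $\sL$ and $\sR$ determine $(P,A_e,S_{\rm right},S_{\rm left})$ up to a unique element of $\SL(N,\C)$, because the two triples in (\ref{LR}) share a generic pair. This quadruple determines $g_e$ through $g_eA_e=A_em_i$ and $g_eS_{\rm right}=S_{\rm left}$. So by (S2), a unique element carries the data at the tail of $e$ to the data at its head, after rescaling $A_e$ on the base segment.

The product of these elements around a region $r$ fixes the generic pair $(P,S_r)$, so it is trivial. The regions are discs and the sphere is simply connected. We can therefore move the local colorings so that all these elements become the identity. They then form a generic shadow-coloring with determinants $d$, meridian data $\bm$ and $l_i=\exp\fl_i$, where $\fl$ is that of $\delta$. Its arc-colors define $\rho$.

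For uniqueness, take two generic shadow-colorings with the same $z_\sigma$ and $\bm$. By the Ptolemy relations, the ratio of their determinants is killed by $X$ and $Y$. By Lemma \ref{local} and Proposition \ref{FG}, their complete flags on each tetrahedron differ by an element of ${\rm PGL}(N,\C)$. Generic triples have trivial stabilizer, so this is one element $\Phi_j$ on all of $O_j$. The complete flags and $\bm$ determine $g$ and $h$ in (\ref{gh}), so $\Phi_j$ conjugates the arc-colors at the crossing. Comparing the triples $(P,A_e,S_{\rm right})$ along segments shows that $\Phi_j$ does not depend on $j$.
\end{proof}

\subsection{The complex volume}

For $e^X+e^Y=1$, the extended Rogers dilogarithm is
\[
\mathcal R(X,Y)=\li(e^X)+X\log(1-e^X)-\frac12XY-\frac{\pi^2}6\in\C/4\pi^2\mathbb Z.
\]
We write $\mathcal R(\phi)=\sum_\sigma\epsilon_\sigma\mathcal R(X_\sigma(\phi),Y_\sigma(\phi))$.

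\begin{thm}[{\cite[Theorem 1.3]{GTZ}}]\label{GTZ}
Take an ordered triangulation of a compact oriented $3$-manifold $M$ with each boundary component collapsed to a point. Let $d$ be the determinants of a generic $\rho$-equivariant family of affine flags at the vertices, where $\rho:\pi_1(M)\to\SL(N,\C)$ is boundary-unipotent. Then
\[
\mathcal R(\log d)\equiv\ii\big(\vol(M,\rho)+\ii\,\cs(M,\rho)\big)\pmod{4\pi^2}.
\]
\end{thm}

Here the logarithm may be chosen independently at each integral point of the triangulation. Indeed, adding $2\pi\ii\psi$ to $\phi$, with $\psi$ integral, changes $\mathcal R(\phi)$ modulo $4\pi^2$ by
\[
\pi\ii\{Q(\psi,\phi)-Q(\phi,\psi)\}+2\pi^2Q(\psi,\psi).
\]
This vanishes by Lemma \ref{stokes}, because the faces cancel in pairs. In particular, $\mathcal R$ vanishes on the boundary of a generic $4$-simplex for any choice of logarithms, since that boundary is a $3$-sphere with the trivial representation.

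\begin{proof}[Proof of Theorem \ref{thm3}{\rm(b)}]
Let $\hat\phi=\phi+\delta$ be as in Proposition \ref{lift}. By Lemma \ref{gauge}, we may add $2\pi\ii$ times an integral gauge state to $\delta$ so that $(\fm_i,\fl_i)=(y_i\xi_i,-x_i\xi_i)$ on the filled components and $(\fm_i,\fl_i)=(0,0)$ on the others. By (\ref{dW}),
\[
W_0=W-dW(\phi)=\sum_\sigma\epsilon_\sigma\Big\{\li(z_\sigma)+X_\sigma(\phi)\log(1-z_\sigma)-\frac{\pi^2}6\Big\}-\frac12Q(\phi,\phi).
\]
Since $X(\delta)=0$, Proposition \ref{sym} gives $Q(\hat\phi,\hat\phi)=Q(\phi,\phi)+\sum_i\langle\fm_i,\fl_i\rangle$. So the left-hand side of the theorem is $\mathcal R(\hat\phi)$. It remains to compare this with a triangulation of $M$.

Each tetrahedron has at most one link vertex. For a filled component, the tetrahedra at its link vertex form the cone over a triangulated torus $\Theta_i$. Extend $\Theta_i$ to a triangulation of the filling solid torus $U_i$, and subdivide barycentrically relative to $\Theta_i$. Every simplex is then the join of a simplex of $\Theta_i$, possibly empty, with distinct new vertices. We order the new vertices after all old vertices, including the link vertex, and among themselves by the dimension of their simplices. Replacing each cone by $U_i$ gives an ordered triangulation $\T'$ of $M$ with its boundary components collapsed.

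The flat bundle of $\rho$ extends over $U_i$. The invariant flag $V_i^\bullet$ extends too, because $\pi_1(\Theta_i)\to\pi_1(U_i)$ is onto. Put general affine flags at the new vertices. Then every $4$-simplex of the cone over $U_i$ is generic.

We choose logarithms of the determinants on this cone. At points where the link vertex has exponent $0$, the determinants are single-valued, and we extend $\hat\phi$ arbitrarily. At points where it has exponent $a\ge1$, they are single-valued on the universal cover of $U_i$, and the core acts on them by $\exp\xi_i(a)$.

On $\Theta_i$, the function $\hat\phi$ jumps by $\fm_i(a)$ or $\fl_i(a)$ exactly where a face pairing moves the affine flag of the link vertex by $\mu_i$ or $\ell_i$. Its periods along $\mu_i$ and $\ell_i$ are therefore $y_i\xi_i(a)$ and $-x_i\xi_i(a)$. These are the periods of the homomorphism $\pi_1(U_i)\to\C$ that sends the core to $\xi_i(a)$. Hence $\hat\phi$ extends to logarithms on the universal cover of $U_i$ that shift by $\xi_i(a)$ under the core.

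Such shifts change neither $X_\sigma$ nor $Y_\sigma$, so every tetrahedron of the cone over $U_i$ has a well-defined value of $\mathcal R$. We sum the vanishing of $\mathcal R$ over the boundaries of the $4$-simplices. The interior tetrahedra cancel, and the cone over $\Theta_i$ has the same total as $U_i$. Thus $\mathcal R(\hat\phi)$ equals the sum over $\T'$. On $\T'$ the logarithms are single-valued, because $\fm_i=\fl_i=0$ at the remaining link vertices. Theorem \ref{GTZ} completes the proof.
\end{proof}

\section{Examples}

\subsection{Rank two}\label{ranktwo}

Let $N=2$ and $\bm=1$, and let $w_{uv}$ be the variable of the region $P_uS_v$. In $W^5$ the two interior variables cancel, and a crossing contributes $\epsilon_j$ times
\[
\li\frac{w_{01}w_{10}}{w_{00}w_{11}}+\li\frac{w_{00}}{w_{10}}+\li\frac{w_{11}}{w_{10}}-\li\frac{w_{01}}{w_{11}}-\li\frac{w_{01}}{w_{00}}-\frac{\pi^2}6+\log\frac{w_{00}}{w_{10}}\log\frac{w_{11}}{w_{10}}.
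\]
This is the function of \cite{ChoB}. In $W^8$, put $x_v=w_{CA}/w_{CS_v}$ and $y_u=w_{BC}/w_{P_uC}$. A crossing contributes $\epsilon_j$ times
\[
\sum_{u,v}(-1)^{u+v}\big\{\li(w_{uv}x_v)+\li(w_{uv}y_u)\big\}-\log\frac{x_0}{x_1}\log\frac{y_0}{y_1}.
\]
The trivial representation is induced by no solution of $\I^5$. For $\I^8$, take $P=(1,0)$, $S_r=(0,1)$, $A_e=(1,1)$ and $C_j=(1,2)$. Then (\ref{main}) gives the solution $w_{uv}=1$, $x_v=-1$, $y_u=\frac12$ on every diagram.

\subsection{Hopf link}

Let $N=3$, and let $J$ be given by $Je_1=0$, $Je_2=e_1$, $Je_3=e_2$. The group of the Hopf link is free abelian on $\mu_1,\mu_2$, and it equals both peripheral subgroups. Put $\rho(\mu_1)=I+J^2$.

If $\rho(\mu_2)=I+J^2$, the flag $\C e_2\subset\C e_1+\C e_2$ satisfies (\ref{cond}), so a solution of $\I^5$ induces $\rho$. If instead $\rho(\mu_2)=I+J$, the only invariant line is $\C e_1$, and $\rho(\mu_1)$ is the identity on $V/\C e_1$. Then no diagram has such a solution. Unlike in rank two, the answer for $\I^5$ is not determined by the conjugacy class of the meridian of the component concerned.

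\subsection{Connected sums of trefoil knots}

Let $L$ be a connected sum of $N-1$ trefoil knots. Map the $k$-th trefoil group onto the permutations of $\{1,2,k+2\}$, sending the common meridian to $(1\,2)$. This gives a surjection from $\pi_1(L)$ onto the symmetric group on $N+1$ letters. Compose it with the standard $N$-dimensional representation and multiply each Wirtinger generator by $e^{\pi\ii/N}$.

The result is an irreducible representation into $\SL(N,\C)$ whose meridian has an eigenvalue of multiplicity $N-1$. For $N\ge4$, Theorem \ref{thm2} shows that $\I^5$ misses it for every diagram. By Theorem \ref{thm1}, a solution of $\I^8$ induces it for every diagram.

\end{document}
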